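\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
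\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The multivariable Casson-Lin invariant of an arbitrary link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the multivariable Casson-Lin invariant of B\'enard and Conway is a sum of multivariable signatures, for links with any number of components and any linking numbers. The formula extends to the whole domain of the invariant when the Alexander polynomial is not identically zero, and an example shows that it can fail otherwise. We also prove that, for every link, a jump of the signature forces the corresponding abelian $\SU(2)$ representation to be a limit of irreducible ones.
\end{abstract}
\maketitle

\section{Introduction}

Lin showed that a signed count of the irreducible trace-free $\SU(2)$ representations of a knot group gives half the signature of the knot~\cite{Lin}. Herald~\cite{Herald} and Heusener-Kroll~\cite{HK} allowed other meridional traces and obtained the Levine-Tristram signature. For an ordered oriented link $L=K_1\cup\dots\cup K_m$ in $S^3$ and $\alpha\in(0,\pi)^m$, B\'enard and Conway~\cite{BC} defined a signed count $h_L(\alpha)$ of the irreducible representations for which the meridians of $K_j$ have trace $2\cos\alpha_j$. Their definition applies when the multivariable Alexander polynomial $\Delta_L$ is non-zero at all the points
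$$\omega_\eps=(e^{2i\eps_1\alpha_1},\dots,e^{2i\eps_m\alpha_m}),\qquad \eps\in\{\pm1\}^m.$$
They expressed $h_L$ in terms of the Cimasoni-Florens signature $\sigma_L$~\cite{CF} for 2-component links with linking number one~\cite[Theorem 1.1]{BC}. Liu and Saveliev extended this to 2-component links with non-zero linking number~\cite{LS}; see also~\cite{Liu}. Both proofs only change crossings within a component, and therefore need a base case in each link homotopy class. They cover neither linking number zero nor links with three or more components.
\medbreak
Our first result removes both restrictions.

\begin{theorem}\label{thm:Main}
Let $L$ be an $m$-component ordered link and let $\alpha\in(0,\pi)^m$. If $\Delta_L(\omega_\eps)\neq0$ for all $\eps\in\{\pm1\}^m$, then
\begin{equation}\label{eq:Main}
h_L(\alpha)=-\frac14\sum_{\eps\in\{\pm1\}^m}\sigma_L(\omega_\eps).
\end{equation}
In particular, if this sum is non-zero, then the link group has an irreducible $\SU(2)$ representation with meridional traces $2\cos\alpha_1,\dots,2\cos\alpha_m$.
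\end{theorem}

\begin{remark}
Colored links are covered by taking $\alpha_j=\alpha_k$ whenever $K_j$ and $K_k$ have the same color. One must still use one sign per \emph{component}, in the hypothesis as well as in the sum. This explains the behavior of the 1-colored Hopf link noted in~\cite[Remark 1.3]{BC}.
\end{remark}

\begin{remark}
If $L$ has non-zero determinant, then~\eqref{eq:Main} gives $h_L(\frac\pi2,\dots,\frac\pi2)=-2^{m-2}\xi(L)$, where $\xi(L)=\sigma_L(-1,\dots,-1)$ is the Murasugi signature. Daemi and Scaduto showed that the Euler characteristic of their irreducible instanton homology is also a multiple of $\xi(L)$~\cite{DS}. The two counts are thus proportional, as anticipated in the introduction of~\cite{LS}.
\end{remark}

The invariant $h_L$ exists on a larger set than the one in Theorem~\ref{thm:Main}. Set $\mathcal P=((-\pi,0)\cup(0,\pi))^m$. For $b\in\mathcal P$, let $\rho_b$ be the abelian representation sending the meridians of $K_j$ to $\operatorname{diag}(e^{ib_j},e^{-ib_j})$, and set $\omega(b)=(e^{2ib_1},\dots,e^{2ib_m})$. Writing $\eps\alpha=(\eps_1\alpha_1,\dots,\eps_m\alpha_m)$, we have $\omega_\eps=\omega(\eps\alpha)$. By~\cite[Remark 3.11]{BC}, $h_L$ is defined on
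$$D_L=\{\alpha\in(0,\pi)^m \mid \text{no $\rho_{\eps\alpha}$ is a limit of irreducible representations}\}.$$
It is natural to ask whether the signature computes $h_L$ on all of $D_L$, with no hypothesis on $\Delta_L$. Our second result answers this question.

\begin{theorem}\label{thm:Domain}
\leavevmode
\begin{enumerate}
\item Let $L$ be an ordered link with $\Delta_L\not\equiv0$ and let $\alpha\in D_L$. For each $\eps$, the signature $\sigma_L(\omega)$ has a limit $\overline\sigma_L(\omega_\eps)$ as $\omega$ tends to $\omega_\eps$ outside the zero locus of $\Delta_L$, and
$$h_L(\alpha)=-\frac14\sum_{\eps\in\{\pm1\}^m}\overline\sigma_L(\omega_\eps).$$
\item There exist a 2-component link $L$ with $\Delta_L\equiv0$ and a point $\alpha\in D_L$ such that $\sigma_L$ vanishes in a neighborhood of every $\omega_\eps$, while $h_L(\alpha)=\pm1$.
\end{enumerate}
\end{theorem}

Our last result concerns deformations of abelian representations.

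\begin{theorem}\label{thm:Deformation}
Let $L$ be an $m$-component ordered link, let $B\subset\mathcal P$ be a submanifold and let $b\in B$. Assume that for every neighborhood $O$ of $b$ in $B$, the function $\sigma_L\circ\omega$ takes at least two values on $\{b'\in O\mid\Delta_L(\omega(b'))\neq0\}$. Then $\rho_b$ is a limit of irreducible representations, each of which has meridional traces $2\cos b'_1,\dots,2\cos b'_m$ for some $b'\in B$.
\end{theorem}

For knots, this is due to Herald and Heusener-Kroll~\cite{Herald,HK}. For $B=\mathcal P$, it extends~\cite[Theorem 1.7]{BC}, which assumes that $m=2$, that the linking number is one, and that $\Delta_L(\omega_1,\omega_2^{-1})\neq0$. Taking $B$ to be the diagonal gives the corresponding statement for the Levine-Tristram signature of a link.
\medbreak
To prove Theorem~\ref{thm:Main}, we realize an arbitrary crossing change by a flow on the representation space of the punctured disk. Along this flow, the count changes only at abelian representations, and it does so by a Maslov index. Several ingredients are borrowed. The flow is a twist flow in the sense of Goldman~\cite{Goldman}. Tracking bifurcations from the reducible locus by a Maslov index or a spectral flow goes back to Walker~\cite{Walker} and Herald~\cite{Herald}. Long identified the linearized braid action with the Gassner representation~\cite{Long}, and the Hermitian form that we use is a version of Squier's~\cite{Squier}. Gambaudo-Ghys~\cite{GG} and Cimasoni-Conway~\cite{CC} related the unitarity of these representations to signatures. As in~\cite{Lin,HK,BC}, the comparison with the signature goes through the sign of the potential function.

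Section~\ref{sec:Background} collects background and connects a given link to a chain of Hopf links. Section~\ref{sec:Wall} proves a wall-crossing formula, and Section~\ref{sec:Crossing} evaluates it for a crossing change. Section~\ref{sec:Signature} proves Theorems~\ref{thm:Main}, \ref{thm:Deformation} and~\ref{thm:Domain}(1). Section~\ref{sec:Example} proves Theorem~\ref{thm:Domain}(2).

\section{The Casson-Lin invariant and the multivariable signature}\label{sec:Background}

Subsections~\ref{sub:Invariant} and~\ref{sub:Abelian} state the results that we take from the literature. Subsection~\ref{sub:Chain} sets up the induction.

\subsection{The multivariable Casson-Lin invariant}\label{sub:Invariant}
We recall the construction of~\cite[Section 3]{BC}.
\medbreak
View $G=\SU(2)$ as the unit sphere in the quaternions $\C\oplus\C\bj$. Let $\g$ be its Lie algebra and let $T\subset G$ be the unit circle of $\C$. We take the braid generators $\sigma_l$ to be positive crossings. A braid $\beta\in B_n$ acts on $G^n$ by a diffeomorphism $f_\beta$, where $f_{\beta\beta'}=f_\beta\circ f_{\beta'}$ and $f_{\sigma_l}$ replaces $(X_l,X_{l+1})$ by $(X_lX_{l+1}X_l^{-1},X_l)$. These maps commute with conjugation and preserve the product $\mu(X_1,\dots,X_n)=X_1\cdots X_n$.

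Write $L$ as the closure $\widehat\beta$ of a braid with $n\geq2$ strands, and let $K_{c_l}$ be the component passing through the $l$-th endpoint. Then $f_\beta$ preserves
$$R=R^\alpha=\{(X_1,\dots,X_n)\in G^n\mid\Re X_l=\cos\alpha_{c_l}\text{ for all }l\},$$
and its fixed points in $R$ are the representations of the link group with the prescribed traces. The map $\mu\colon R\to G$ is a submersion at irreducible points. Set $H=\{(x,x')\in R\times R\mid\mu(x)=\mu(x')\}$, and let $\widehat H$ be the manifold of conjugacy classes of its irreducible points.

Let $f$ be an equivariant diffeomorphism of $R$ which preserves $\mu$ and whose irreducible fixed points form a compact set. We write $h(f)$ for the intersection number of the diagonal and the graph of $f$ in $\widehat H$. By definition, $h_L(\alpha)=h(f_\beta)$ for $\alpha\in D_L$. This does not depend on $\beta$. The open set $D_L$ contains every $\alpha$ such that all the $\Delta_L(\omega_\eps)$ are non-zero, and $h_L$ is locally constant on $D_L$~\cite[Remark 3.11 and Proposition 6.6]{BC}.

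We spell out the orientations. At an irreducible point $x$, the diagonal has tangent space $T_xR/\g x$ and normal space $\ker d\mu_x$. Fix an orientation of $\g$. An orientation of $R$ then orients both spaces, through the exact sequences
\begin{equation}\label{eq:Orientation}
0\to\g\to T_xR\to T_xR/\g x\to0,\qquad 0\to\ker d\mu_x\to T_xR\to\g\to0.
\end{equation}
A transverse fixed point counts with the sign of the determinant of $df-1\colon T_xR/\g x\to\ker d\mu_x$. This sign does not depend on the orientation of $R$. Since $\dim R$ is even, the ordering conventions in~\eqref{eq:Orientation} and in~\cite{BC} only affect $h$ by a \emph{universal sign}, meaning one that is independent of $n$, $\alpha$ and $f$. We fix it so that $h_K(\pi/2)=1$ for the positive trefoil $K$, whose signature is $-2$. This is the normalization $h_K=-\sigma_K/2$ of~\cite{BC}.

\subsection{The potential function and the signature}\label{sub:Abelian}
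We describe how these two invariants behave under an arbitrary crossing change.
\medbreak
A \emph{twist} is a braid of the form $\tau=\gamma\sigma_1^2\gamma^{-1}$. Twists generate the pure braid group. The closure $L_+$ of $\tau\beta$ is obtained from $L=\widehat\beta$ by making a negative crossing positive. If this crossing involves $K_j$ and $K_k$, we say that $\tau$ has \emph{type} $(j,k)$. The case $j=k$ is allowed.

The potential function $\nabla_L(t_1,\dots,t_m)$ agrees with $\Delta_L(t_1^2,\dots,t_m^2)$ up to a unit, and up to a factor $t_1-t_1^{-1}$ if $m=1$. It satisfies Conway's identity~\cite{Hartley}
\begin{equation}\label{eq:Skein}
\nabla_{\widehat{\tau\beta}}+\nabla_{\widehat{\tau^{-1}\beta}}=(t_jt_k+t_j^{-1}t_k^{-1})\nabla_{\widehat\beta}.
\end{equation}
Let $\overline{\mathcal B}_t(\beta)$ be the reduced colored Gassner matrix. By~\cite[Theorem 1.1]{CE},
\begin{equation}\label{eq:CE}
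\nabla_{\widehat\beta}(t)=\pm\frac{\langle\beta\rangle\det(\overline{\mathcal B}_{t^2}(\beta)-1)}{t_{c_1}\cdots t_{c_n}-t_{c_1}^{-1}\cdots t_{c_n}^{-1}},
\end{equation}
where the sign depends only on $n$ and $m$, and $\langle\beta\rangle$ is a monomial with $\langle\tau\beta\rangle=(t_jt_k)^{-1}\langle\beta\rangle$. (The generators in~\cite{CE} are negative crossings. Taking mirror images multiplies $\nabla$ by $(-1)^{m+1}$, which we have absorbed in the sign.)

The signature $\sigma_L$ and the nullity $\eta_L$ are those of a Hermitian matrix depending continuously on $\omega\in\T^m_*=(S^1\setminus\{1\})^m$~\cite{CF}. One has $\sigma_L(\overline\omega)=\sigma_L(\omega)$, and $\eta_L(\omega)=0$ if and only if $\Delta_L(\omega)\neq0$. In particular, $\sigma_L$ is locally constant away from the zeros of $\Delta_L$. Let $\omega^{1/2}$ be the square root of $\omega$ whose coordinates have arguments in $(0,\pi)$.

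\begin{lemma}\label{lem:SignatureJump}
Let $L=\widehat\beta$ and $L_+=\widehat{\tau\beta}$, where $\tau$ is a twist of type $(j,k)$. If $\Delta_L$ and $\Delta_{L_+}$ are non-zero at $\omega\in\T^m_*$, then
$$\sigma_{L_+}(\omega)-\sigma_L(\omega)=\sgn\frac{\nabla_{L_+}(\omega^{1/2})}{\nabla_L(\omega^{1/2})}-\delta_{jk}.$$
\end{lemma}
\begin{proof}
The left hand side lies in $\{0,-2\}$ if $j=k$~\cite[Lemma 6.2]{BC}, and in $\{1,-1\}$ if $j\neq k$~\cite[proof of Theorem 3.1]{CCZ}. It is therefore determined by its class modulo $4$. By~\cite[Lemma 5.7]{CF},
$$\sigma_L(\omega)\equiv m+\sum_{r<s}\lk(K_r,K_s)-\sgn\big(i^m\nabla_L(\omega^{1/2})\big)\pmod 4,$$
and likewise for $L_+$. The twist increases the total linking number by $1-\delta_{jk}$, and the formula follows.
\end{proof}

\subsection{Reduction to a chain of Hopf links}\label{sub:Chain}
We now simplify a link by twists without ever making its Alexander polynomial vanish.
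\medbreak
A \emph{Hopf chain} is a connected sum of $m-1$ Hopf links, of either sign, in which $K_j$ clasps $K_{j+1}$. For $m=1$, it is the unknot. Its group is generated by meridians $x_1,\dots,x_m$ with $[x_j,x_{j+1}]=1$. The centralizer of a non-central element of $G$ is a circle, so every representation with non-central meridians is abelian. A Hopf chain also has a contractible C-complex. Therefore its Alexander polynomial has no zero on $\T^m_*$, and both $h$ and $\sigma$ vanish identically.

\begin{lemma}\label{lem:Chain}
Assume that $\Delta_{\widehat\beta}\not\equiv0$. After conjugating $\beta$, there is a sequence of braids $\beta=\beta_0,\dots,\beta_N$ such that each $\beta_{r+1}\beta_r^{-1}$ is a twist or the inverse of a twist, each $\Delta_{\widehat\beta_r}$ is non-zero, and $\widehat\beta_N$ is a Hopf chain.
\end{lemma}
\begin{proof}
Conjugate $\beta$ so that $c_1\leq\dots\leq c_n$ and so that $\beta$ induces the same permutation as
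$$\beta_*=\sigma_1^{e_1}\cdots\sigma_{n-1}^{e_{n-1}},$$
where $e_l=1$ if $c_l=c_{l+1}$ and $e_l=\pm2$ otherwise. For any choice of these signs, $\widehat\beta_*$ is a Hopf chain. For $j<m$, set $\ell_j=\lk(K_j,K_{j+1})$ and $\tau_j=\sigma_l^2$, where $l$ is the last index with $c_l=j$. Multiplication by $\tau_j$ increases $\ell_j$ by one and changes no other linking number.

By~\eqref{eq:Skein}, at least one of $\tau_j\beta$ and $\tau_j^{-1}\beta$ has a closure with non-zero Alexander polynomial. Applying this to each $j$ with $\ell_j=0$ in turn, we may assume that all the $\ell_j$ are non-zero. Any link with this property has $\Delta\not\equiv0$. Indeed, the Torres formula~\cite{Torres} expresses $\Delta(t_1,\dots,t_{m-1},1)$ as a non-zero multiple of the polynomial of $K_1\cup\dots\cup K_{m-1}$, and we can argue by induction on $m$. It is thus enough to reach $\beta_*$ while keeping all the $\ell_j$ non-zero.

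Let $s_j$ be the sign of $\ell_j$, and choose the exponents of $\beta_*$ so that its closure has $\ell_j=s_j$. The pure braid $\beta\beta_*^{-1}$ is a product of $M$ twists and inverses of twists, for some $M$. Set $\gamma=\prod_j\tau_j^{s_jM}$. First go from $\beta$ to $\gamma\beta$ one twist at a time, so that every $s_j\ell_j$ becomes larger than $M$. Since $\gamma\beta=(\gamma\beta\beta_*^{-1}\gamma^{-1})\gamma\beta_*$, we can then reach $\gamma\beta_*$ in $M$ steps. Finally remove the twists of $\gamma$. Each $s_j\ell_j$ stays positive throughout.
\end{proof}

\section{Abelian representations and wall-crossing}\label{sec:Wall}

The aim of this section is to compute how $h(f)$ changes when $f$ is deformed. Subsection~\ref{sub:Local} describes $R$ near an abelian point, Subsection~\ref{sub:Maslov} defines a Maslov index, and Subsection~\ref{sub:WallCrossing} proves the wall-crossing formula.

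\subsection{The local model}\label{sub:Local}
We show that the product map gives rise to a Hermitian form at each abelian fixed point.
\medbreak
For $b=\eps\alpha\in\mathcal P$, set $a_l=b_{c_l}$ and $\ba_b=(e^{ia_1},\dots,e^{ia_n})\in R^\alpha$. The abelian fixed points of $f_\beta$ in $R^\alpha$ are the conjugates of the $\ba_{\eps\alpha}$. They form $2^{m-1}$ orbits, indexed by the $\eps$ with $\eps_1=1$. We call $b$ \emph{regular} if $a_1+\dots+a_n\notin\pi\Z$, that is, if $\mu(\ba_b)\neq\pm1$.

A point of $R$ near $\ba_b$ can be written as $X_l=(1+s_l+u_l\bj)e^{ia_l}$ with $s_l,u_l\in\C$ small. The conditions $|X_l|=1$ and $\Re X_l=\cos a_l$ give
$$s_l=-\tfrac12(1+i\cot a_l)|u_l|^2+O(|u_l|^4).$$
We use the coordinates $y_l=e^{2i(a_1+\dots+a_{l-1})}u_l$ and their partial sums $p_l=y_1+\dots+y_l$, with $p_0=0$. Conjugation by $e^{i\phi}\in T$ multiplies $y$ by $e^{2i\phi}$. Expanding the product, we get
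\begin{equation}\label{eq:Product}
\mu\cdot e^{-i(a_1+\dots+a_n)}=1+p_n\bj+\sum_ls_l-\sum_{k<l}y_k\overline y_l+O(|y|^3).
\end{equation}
Near $\ba_b$, the set $N=\mu^{-1}(T)$ is therefore a $T$-invariant submanifold with tangent space
$$W=\{y\in\C^n\mid p_n=0\}.$$
Orthogonal projection identifies $N$ equivariantly with a neighborhood of $0$ in $W$. On $N$, write $\mu=e^{i\Theta}$. By~\eqref{eq:Product}, we have $\Theta(y)=\Theta(0)-\frac12q_b(y,y)+O(|y|^3)$, where $q_b$ is the Hermitian form on $W$ given by
\begin{equation}\label{eq:Form}
q_b(y,y')=\sum_l\cot a_l\;y_l\overline{y'_l}-i\sum_{k<l}\big(y_k\overline{y'_l}-y_l\overline{y'_k}\big)
=\sum_l\frac{e^{-ia_l}p_l-e^{ia_l}p_{l-1}}{\sin a_l}\;\overline{y'_l}.
\end{equation}

\begin{lemma}\label{lem:Nondegenerate}
If $b$ is regular, then $q_b$ is nondegenerate.
\end{lemma}
\begin{proof}
If $y$ lies in the radical, then the coefficient of $\overline{y'_l}$ in the last sum of~\eqref{eq:Form} is a constant $C$ independent of $l$. Setting $p'_l=p_l-iC/2$, this reads $p'_l=e^{2ia_l}p'_{l-1}$. Since $p'_n=p'_0$ and $b$ is regular, all the $p'_l$ vanish. Thus $p_l$ does not depend on $l$, and $y=0$.
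\end{proof}

Assume that $b$ is regular. An element of $G$ close to $\mu(\ba_b)$ is conjugate to a unique nearby element of $T$, whose centralizer is $T$. Consequently, a neighborhood of the orbit of $\ba_b$ in $R$ is equivariantly diffeomorphic to $G\times_TN$; this is the cross-section of~\cite{AMM}. For the same reason, near the orbit of $(\ba_b,\ba_b)$,
\begin{equation}\label{eq:Slice}
H/G=\{(x,x')\in N\times N\mid\Theta(x)=\Theta(x')\}/T.
\end{equation}
The only abelian point of $N$ is $0$.

An equivariant diffeomorphism $f$ which preserves $\mu$ and fixes $\ba_b$ preserves the germs of $N$ and $\Theta$. Its differential on $W$ commutes with $T$ and preserves the Hessian of $\Theta$, so it is a complex linear isometry of $q_b$. For $f=f_\beta$, we denote this isometry by $U_b(\beta)$. By Fox calculus, the differential of $f_\beta$ in the coordinates $p_l$ is the Fox Jacobian of $\beta$ in the free generators $x_1\cdots x_l$, evaluated at $\omega(b)$; see~\cite{Long} and~\cite[Sections 4.1 and 4.2]{BC}. Restricting to $p_n=0$ gives
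\begin{equation}\label{eq:Gassner}
U_b(\beta)=\overline{\mathcal B}_{\omega(b)}(\beta).
\end{equation}
By~\eqref{eq:CE}, $1$ is an eigenvalue of $U_b(\beta)$ if and only if $\Delta_{\widehat\beta}(\omega(b))=0$.

\subsection{The Maslov index}\label{sub:Maslov}
We define the index as an intersection number, since this is how it will arise.
\medbreak
For $s\in[0,1]$, let $q_s$ be a smooth path of nondegenerate Hermitian forms on $W$, and let $U_s$ be a smooth path of isometries of $q_s$. Assume that $1$ is not an eigenvalue of $U_0$ or $U_1$. With $|\cdot|$ denoting the Euclidean norm, consider the manifold
$$\Sigma=\{(s,z,z')\in[0,1]\times W\times W\mid |z|=1,\ z'\neq0,\ q_s(z,z)=q_s(z',z')\}/S^1$$
and its submanifold $\Sigma_0=\{z'=z\}$. The normal space of $\Sigma_0$ is $\{u\in W\mid\Re q_s(u,z)=0\}$. We orient it by a vector $u$ with $q_s(u,z)=i$, followed by the complex orientation of $z^\perp=\{u\mid q_s(u,z)=0\}$.

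\begin{definition}\label{def:Maslov}
The \emph{Maslov index} $\Mas(U_s)$ is the intersection number of $\Sigma_0$ with the map $[0,1]\times\PP(W)\to\Sigma$ given by $(s,[z])\mapsto[s,z,U_sz]$.
\end{definition}

This index is additive under concatenation, and it vanishes if $1$ is never an eigenvalue. It is invariant under homotopies of $(q_s,U_s)$ during which $1$ is never an eigenvalue at the endpoints. The next lemma is the usual crossing form formula; compare~\cite{RS}.

\begin{lemma}\label{lem:CrossingForm}
Assume that $\ker(U_s-1)=\C v$ for some $s$, and that $Q=\Im q_s(\dot U_sv,v)$ is non-zero. Then the intersection at $(s,[v])$ is transverse and has sign $\sgn Q$.
\end{lemma}
\begin{proof}
The normal component of the differential sends $\partial_s$ to $\dot U_sv$, and $q_s(\dot U_sv,v)=iQ$. On the tangent space $W/\C v$ of $\PP(W)$, it is induced by $U_s-1$. As $U_s$ is an isometry fixing $v$, this is a complex linear isomorphism onto $v^\perp$, so it preserves orientations.
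\end{proof}

\subsection{The wall-crossing formula}\label{sub:WallCrossing}
We blow up the abelian fixed points and find Definition~\ref{def:Maslov} on the new boundary.

\begin{proposition}\label{prop:Wall}
There is a universal sign $\kappa$ with the following property. Let $\alpha$ be such that every $\eps\alpha$ is regular. Let $f_s$, $s\in[0,1]$, be a smooth path of equivariant diffeomorphisms of $R^\alpha$ which preserve $\mu$, and whose abelian fixed points are exactly the conjugates of the $\ba_{\eps\alpha}$. Let $U^\eps_s$ be the differential of $f_s$ on $W$ at $\ba_{\eps\alpha}$. If $1$ is not an eigenvalue of any $U^\eps_0$ or $U^\eps_1$, then $h(f_0)$ and $h(f_1)$ are defined and
$$h(f_1)-h(f_0)=\kappa\sum_{\eps\,:\,\eps_1=1}\Mas(U^\eps_s).$$
\end{proposition}
\begin{proof}
Let $\mathcal X^\circ$ be the product of $[0,1]$ with the manifold of irreducible orbits in $R$, and let $\mathcal H^\circ=[0,1]\times\widehat H$. Near each of the $2^{m-1}$ abelian fixed orbits, use~\eqref{eq:Slice} and write
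$$x=rz,\qquad x'=rz',\qquad\text{with } r>0,\ |z|=1,\ z'\neq0.$$
In these coordinates, $\mathcal H^\circ$ is defined by $r^{-2}(\Theta(rz)-\Theta(rz'))=0$. The left hand side extends smoothly to $r=0$, where it equals $\frac12(q(z',z')-q(z,z))$ with $q=q_{\eps\alpha}$. By Lemma~\ref{lem:Nondegenerate}, its differential in $z'$ is non-zero there. Allowing $r=0$ thus produces manifolds with corners $\mathcal X$ and $\mathcal H$. For each $\eps$ with $\eps_1=1$, they have a new face, equal to $[0,1]\times\PP(W)$ and to $\Sigma$ respectively.

The diagonal extends to the closed submanifold $\mathcal D\subset\mathcal H$ given by $z'=z$, which meets the new faces transversely in $\Sigma_0$. The graph map $(s,[x])\mapsto(s,[x,f_s(x)])$ is given by $z'=f_s(rz)/r$. It extends smoothly to a map $F\colon\mathcal X\to\mathcal H$, with $z'=U^\eps_sz$ when $r=0$.

The set $F^{-1}(\mathcal D)$ is compact. Indeed, a sequence of irreducible fixed points subconverges in $R$ to a fixed point. If this limit is abelian, it is conjugate to some $\ba_{\eps\alpha}$, and the sequence subconverges in the coordinates $(s,r,[z])$. Moreover, $F^{-1}(\mathcal D)$ avoids the corners, by the assumption on $U^\eps_0$ and $U^\eps_1$. In particular, $h(f_0)$ and $h(f_1)$ are defined. After a small compactly supported perturbation of $F$ which respects the faces, $F^{-1}(\mathcal D)$ is a compact oriented 1-manifold. The intersection numbers of $F$ with $\mathcal D$ on the oriented faces of $\mathcal X$ therefore add up to zero. The faces $s=0$ and $s=1$ together contribute $h(f_1)-h(f_0)$, up to a universal sign.

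It remains to check that each new face contributes $\Mas(U^\eps_s)$, up to a universal sign which is the same for all $\eps$. Reversing the orientation of $R$ reverses both the orientation of $\mathcal X$ and the coorientation of $\mathcal D$. We are thus free to choose this orientation separately near each orbit. At $x\in N$, we have $T_xR=T_xN\oplus(\C\bj)x$, and we use the complex orientations of $W$ and $\C\bj$. The differential of $\mu$ maps the second summand to $\C\bj\subset\g$ by $1-\Ad_{\mu(x)}$, which is a complex linear isomorphism. This summand can therefore be cancelled from both sequences in~\eqref{eq:Orientation}. What remains is
$$0\to\R\xrightarrow{\,1\mapsto2ix\,}T_xN\to T_xR/\g x\to0,\qquad0\to\ker d\mu_x\to T_xN\xrightarrow{\,d\Theta\,}\R\to0.$$
As $r\to0$, the first sequence orients the new face as $[0,1]\times\PP(W)$, up to a universal sign. In the second, $d\Theta_{rz}/r$ tends to $-\Re q(\cdot,z)$. Since $q(\cdot,z)\colon W\to\C$ is complex linear and surjective with kernel $z^\perp$, this sequence induces the coorientation of $\Sigma_0$ chosen in Subsection~\ref{sub:Maslov}, again up to a universal sign. The formula follows.
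\end{proof}

The same construction gives a local statement, in which the traces may vary.

\begin{proposition}\label{prop:LocalWall}
Let $b(s)$, $s\in[0,1]$, be a smooth path of regular points of $\mathcal P$, with $\Delta_{\widehat\beta}(\omega(b(s)))\neq0$ for $s=0,1$. Let $R_s$ be the space $R^\alpha$ which contains $\ba_{b(s)}$. Assume that no pair $(s,\ba_{b(s)})$ is a limit of pairs $(s',x)$ where $x\in R_{s'}$ is an irreducible fixed point of $f_\beta$. Then $\Mas(U_{b(s)}(\beta))=0$.
\end{proposition}
\begin{proof}
The local model depends smoothly on $b$, so we can carry out the previous construction near $\ba_{b(s)}$. By compactness of $[0,1]$, there is an $r_0>0$ such that $f_\beta$ has no fixed point with $0<r\leq r_0$, for any $s$. Restrict $F$ to the compact region $r\leq r_0$. The faces $s=0$, $s=1$ and $r=r_0$ miss $F^{-1}(\mathcal D)$, so the intersection number on the face $r=0$ vanishes.
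\end{proof}

\section{Crossing changes}\label{sec:Crossing}

In Subsection~\ref{sub:Flow}, we embed the action of a twist in a flow and linearize it. In Subsection~\ref{sub:TwistIndex}, we express the resulting Maslov index in terms of signatures.

\subsection{The twist flow}\label{sub:Flow}
Our starting point is that $f_{\sigma_1^2}$ conjugates $X_1$ and $X_2$ by $X_1X_2$.
\medbreak
The logarithm $\log\colon G\setminus\{-1\}\to\g$, with values of norm less than $\pi$, is smooth and equivariant. Fix $\nu\in\{\pm1\}$. On the open set where $\nu X_1X_2\neq-1$, define
$$\varphi_s(X_1,\dots,X_n)=(g_sX_1g_s^{-1},\,g_sX_2g_s^{-1},\,X_3,\dots,X_n),\qquad g_s=\exp\big(s\log(\nu X_1X_2)\big).$$
This is an equivariant flow. It preserves $\mu$, fixes every abelian point, and satisfies $\varphi_1=f_{\sigma_1^2}$. For a twist $\tau=\gamma\sigma_1^2\gamma^{-1}$ of type $(j,k)$, set $\tau_s=f_\gamma\circ\varphi_s\circ f_\gamma^{-1}$. Then $\tau_0$ is the identity and $\tau_1=f_\tau$.

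The flow $\tau_s$ is defined near $\ba_b$ whenever $\nu e^{i(b_j+b_k)}\neq-1$. In this case, define $\theta\in(-\pi,\pi)$ by $e^{i\theta}=\nu e^{i(b_j+b_k)}$. Two choices of $\nu$ will be used.
\begin{enumerate}
\item[(a)] If $\nu=1$ and $\alpha_j+\alpha_k\neq\pi$, then $\tau_s$ is defined on all of $R^\alpha$. Indeed, $X_1X_2=-1$ forces $\Re X_1=-\Re X_2$.
\item[(b)] If $\nu=-\eps_j\eps_k$, then $\tau_s$ is defined near $\ba_{\eps\alpha}$ for every $\alpha\in(0,\pi)^m$.
\end{enumerate}

\begin{lemma}\label{lem:RankOne}
Let $b=\eps\alpha$ be regular, with $\nu e^{i(b_j+b_k)}\neq-1$. The differential of $\tau_s$ on $W$ at $\ba_b$ is $e^{s\Xi}$, where
$$\Xi y=2iC\,q_b(y,e)\,e$$
for some $e\in W$ and some $C\in\R$ of sign $\nu\eps_j\eps_k$. Furthermore, $\tr\Xi=2i\theta$.
\end{lemma}
\begin{proof}
The differential of $f_\gamma$ is a complex linear isometry between the forms~\eqref{eq:Form} at corresponding abelian points. We may thus assume that $\tau=\sigma_1^2$, so that $a_1$ and $a_2$ are $b_j$ and $b_k$ in some order. Throughout, $\theta/\sin\theta$ means $1$ if $\theta=0$.

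To first order, $\nu X_1X_2=e^{i\theta}+p_2e^{-i\theta}\bj$, and its logarithm is $V=i\theta+\frac{\theta}{\sin\theta}e^{-i\theta}p_2\bj$. Linearizing the equation $\dot X_1=VX_1-X_1V$ and using $\sin\theta=\nu\sin(a_1+a_2)$, we obtain
$$\dot y_1=2i\theta p_1+(1-e^{2ia_1})\frac{\theta e^{-i\theta}}{\sin\theta}p_2=2i\nu\frac{\theta}{\sin\theta}\Big(\sin(a_1+a_2)\,p_1-\sin a_1\,e^{-ia_2}p_2\Big).$$
The flow preserves $X_1X_2$ and $X_3,\dots,X_n$. Hence $\dot y=\dot y_1e$, where $e=(1,-1,0,\dots,0)$. On the other hand,~\eqref{eq:Form} gives
$$q_b(y,e)=\frac{\sin(a_1+a_2)\,p_1-\sin a_1\,e^{-ia_2}p_2}{\sin a_1\sin a_2}.$$
The formula for $\Xi$ therefore holds with $C=\nu\frac{\theta}{\sin\theta}\sin a_1\sin a_2$. Finally, $\tr\Xi=2iCq_b(e,e)=2i\theta$.
\end{proof}

\subsection{The Maslov index of a twist}\label{sub:TwistIndex}
Since $\Xi$ has rank one, the index can be read off from the sign of a determinant.

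\begin{proposition}\label{prop:TwistIndex}
In the setting of Lemma~\ref{lem:RankOne}, let $L=\widehat\beta$ and $L_+=\widehat{\tau\beta}$. Assume that $\Delta_L$ and $\Delta_{L_+}$ are non-zero at $\omega=\omega(b)$. The path $U_s=e^{s\Xi}U_b(\beta)$ from $U_b(\beta)$ to $U_b(\tau\beta)$ satisfies
$$\Mas(U_s)=-\frac12\big(\sigma_{L_+}(\omega)-\sigma_L(\omega)\big)+\frac12\big(\nu\eps_j\eps_k-\delta_{jk}\big).$$
\end{proposition}
\begin{proof}
Consider the function
$$D(s)=e^{-is\theta}\,\frac{\det(U_s-1)}{\det(U_0-1)}.$$
An isometry $U$ of the nondegenerate form $q_b$ satisfies
$$\overline{\det(U-1)}=\det(U^{-1}-1)=(-1)^{n-1}\frac{\det(U-1)}{\det U}.$$
Since $\det U_s=e^{2is\theta}\det U_0$, the function $D$ is real. Next, $\Xi^2=2i\theta\,\Xi$ gives $e^{s\Xi}=1+e^{is\theta}\frac{\sin s\theta}{\theta}\Xi$, where the fraction means $s$ if $\theta=0$. As $\Xi$ has rank one, $\det(U_s-1)$ is an affine function of $e^{is\theta}\frac{\sin s\theta}{\theta}$. It follows that $D(s)=\cos s\theta+\lambda\frac{\sin s\theta}{\theta}$ for some $\lambda\in\R$. Because $|\theta|<\pi$, this function has exactly one zero in $[0,1]$ if $D(1)<0$, and none if $D(1)>0$.

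Suppose that $U_sv=v$ with $v\neq0$. If $q_b(v,e)$ were zero, then $U_0v=e^{-s\Xi}v=v$, contradicting $\Delta_L(\omega)\neq0$. The linear form $q_b(\cdot,e)$ is thus injective on $\ker(U_s-1)$, so this kernel is a line. Moreover,
$$\Im q_b(\dot U_sv,v)=\Im q_b(\Xi v,v)=2C\,|q_b(v,e)|^2$$
has sign $\nu\eps_j\eps_k$. By Lemma~\ref{lem:CrossingForm},
\begin{equation}\label{eq:MasD}
\Mas(U_s)=\tfrac12\,\nu\eps_j\eps_k\,(1-\sgn D(1)).
\end{equation}
The coordinates of $\omega^{1/2}$ are the $\eps_re^{ib_r}$. Hence~\eqref{eq:CE} and~\eqref{eq:Gassner} give
$$\frac{\nabla_{L_+}(\omega^{1/2})}{\nabla_L(\omega^{1/2})}=\eps_j\eps_k\,e^{-i(b_j+b_k)}\frac{\det(U_1-1)}{\det(U_0-1)}=\nu\eps_j\eps_k\,D(1).$$
Substituting this in~\eqref{eq:MasD} and applying Lemma~\ref{lem:SignatureJump} completes the proof.
\end{proof}

\section{The relation to the multivariable signature}\label{sec:Signature}

Subsection~\ref{sub:ProofMain} proves Theorem~\ref{thm:Main}. Subsection~\ref{sub:ProofDeformation} proves Theorem~\ref{thm:Deformation} and deduces Theorem~\ref{thm:Domain}(1).

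\subsection{The signature formula}\label{sub:ProofMain}
The last term in Proposition~\ref{prop:TwistIndex} cancels in the sum over all abelian representations.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write $L=\widehat\beta$ and choose $\beta_0,\dots,\beta_N$ as in Lemma~\ref{lem:Chain}. Both sides of~\eqref{eq:Main} are constant near $\alpha$. A non-zero Laurent polynomial cannot vanish on an open subset of the torus. After moving $\alpha$ slightly, we may therefore assume that every $\eps\alpha$ is regular, that $\alpha_j+\alpha_k\neq\pi$ for all $j,k$, and that $\Delta_{\widehat\beta_r}(\omega_\eps)\neq0$ for all $r$ and $\eps$.

Two consecutive braids of the sequence can be written, in some order, as $\beta'$ and $\tau\beta'$, where $\tau$ is a twist of type $(j,k)$. Denote their closures by $L'$ and $L'_+$. Take $\nu=1$. By~(a), the maps $f_s=\tau_s\circ f_{\beta'}$ are defined on all of $R^\alpha$. As $\tau_s$ fixes abelian points, they have the same abelian fixed points as $f_{\beta'}$. Propositions~\ref{prop:Wall} and~\ref{prop:TwistIndex} give
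$$h_{L'_+}(\alpha)-h_{L'}(\alpha)=-\frac\kappa2\sum_{\eps_1=1}\big(\sigma_{L'_+}(\omega_\eps)-\sigma_{L'}(\omega_\eps)\big)+\frac\kappa2\sum_{\eps_1=1}(\eps_j\eps_k-\delta_{jk}).$$
The last sum is zero. If $j=k$, each of its terms vanishes. If $j\neq k$, one of the two indices differs from $1$, and changing the corresponding sign pairs off the terms.

Since $\sigma(\omega_{-\eps})=\sigma(\omega_\eps)$, the quantity $h(\alpha)+\frac\kappa4\sum_\eps\sigma(\omega_\eps)$ is the same for all the $\widehat\beta_r$. It vanishes for the Hopf chain $\widehat\beta_N$, and hence for $L$. Applying this to the positive trefoil at $\alpha=\pi/2$ shows that $\kappa=1$.
\end{proof}

\subsection{Deformations of abelian representations}\label{sub:ProofDeformation}
We now work at a single abelian representation and let the traces vary.

\begin{proposition}\label{prop:PathIndex}
Let $L=\widehat\beta$, and let $b(s)$, $s\in[0,1]$, be a smooth path of regular points of $\mathcal P$, with $\Delta_L(\omega(b(s)))\neq0$ for $s=0,1$. Then
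$$\Mas\big(U_{b(s)}(\beta)\big)=-\frac12\Big(\sigma_L(\omega(b(1)))-\sigma_L(\omega(b(0)))\Big).$$
\end{proposition}
\begin{proof}
Conjugating $\beta$ conjugates the path by isometries and changes neither side. We can thus choose $\beta_0,\dots,\beta_N$ as in Lemma~\ref{lem:Chain}. A small perturbation of $b(s)$ does not change either side, so we may assume that no $\Delta_{\widehat\beta_r}$ vanishes at its endpoints. The formula holds for $\beta_N$: in that case $1$ is never an eigenvalue, and the signature is zero.

It remains to show that it holds for $\tau\beta'$ if and only if it holds for $\beta'$, where these are consecutive braids of the sequence. The signs $\eps$ of the coordinates of $b(s)$ are constant. Take $\nu=-\eps_j\eps_k$. By~(b), the endomorphism $\Xi=\Xi_s$ of Lemma~\ref{lem:RankOne} is defined along the whole path and depends smoothly on $s$. Consider the family $e^{t\Xi_s}U_{b(s)}(\beta')$ for $(s,t)\in[0,1]^2$. Its Maslov index around the boundary of the square is zero, so
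$$\Mas\big(U_{b(s)}(\tau\beta')\big)-\Mas\big(U_{b(s)}(\beta')\big)=\Mas\big(e^{t\Xi_1}U_{b(1)}(\beta')\big)-\Mas\big(e^{t\Xi_0}U_{b(0)}(\beta')\big).$$
Proposition~\ref{prop:TwistIndex} evaluates the right hand side. The two terms $\frac12(\nu\eps_j\eps_k-\delta_{jk})$ cancel, leaving the required difference of signatures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Deformation}]
Write $L=\widehat\beta$. A Markov stabilization adds $a_n\notin\pi\Z$ to the sum $a_1+\dots+a_n$, so we may assume that $b$ is regular. Suppose that the conclusion fails. Then $b$ has a connected neighborhood $O$ in $B$, consisting of regular points, such that every path in $O$ satisfies the last assumption of Proposition~\ref{prop:LocalWall}. Given two points of $O$ at which $\Delta_L\circ\omega$ is non-zero, join them by a path in $O$. Its Maslov index vanishes by Proposition~\ref{prop:LocalWall}. By Proposition~\ref{prop:PathIndex}, the signatures at the two points agree, contradicting the hypothesis.
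\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Domain}(1)]
The zero locus of $\Delta_L$ is nowhere dense in $\T^m_*$. Since $\alpha\in D_L$, Theorem~\ref{thm:Deformation} with $B=\mathcal P$ shows that near each $\omega_\eps$, the signature is constant on the complement of this locus. Hence $\overline\sigma_L(\omega_\eps)$ exists. Now apply Theorem~\ref{thm:Main} at a generic point close to $\alpha$, and use that $h_L$ is locally constant on $D_L$.
\end{proof}

\section{A link with vanishing Alexander polynomial}\label{sec:Example}

This section proves Theorem~\ref{thm:Domain}(2). In Subsection~\ref{sub:Link}, we construct the link and compute its signature near $(1,1)$. In Subsection~\ref{sub:Count}, we find all its representations with small meridians.

\subsection{The link and its signature}\label{sub:Link}
The link is obtained by twisting the unlink along a curve in the second derived subgroup of its group.
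\medbreak
Denote the points of $G^3$ by $(X,Z,Y)$. For a word $w$ in two letters $x,y$, consider the pure braid $\beta_w=w(\sigma_1^2,\sigma_2^2)$ and write $f_w=f_{\beta_w}$. This map conjugates $X$ by a word $A_w$ and $Z$ by a word $M_w$ in $X,Z,Y$. These words are determined by
$$A_x=XZX^{-1},\qquad A_y=1,\qquad M_x=X,\qquad M_y=ZYZ^{-1},$$
and by the rules $A_{ww'}=(A_w\circ f_{w'})A_{w'}$ and $M_{ww'}=(M_w\circ f_{w'})M_{w'}$. When $Z=1$, the map $f_w$ is the identity, $A_w=1$ and $M_w=w(X,Y)$. The exponent sum of $Z$ in $M_w$ is zero, so $M_w$ represents the preferred longitude of the middle component of $\widehat\beta_w$.

\begin{lemma}\label{lem:Duality}
For $Z=e^\zeta$, write $\log A_w=C_w\zeta+O(|\zeta|^2)$. If $X$ varies while $Y$ is fixed, then
$$\langle C_w\zeta,\dot XX^{-1}\rangle=\langle\zeta,w^{-1}\dot w\rangle,\qquad\text{where }w=w(X,Y).$$
\end{lemma}
\begin{proof}
The rules above give $C_x=\Ad_X$, $C_y=0$ and $C_{ww'}=C_w\Ad_{w'}+C_{w'}$. On the other hand, $E_w=w^{-1}\dot w$ satisfies $E_x=\Ad_X^{-1}(\dot XX^{-1})$, $E_y=0$ and $E_{ww'}=\Ad_{w'}^{-1}E_w+E_{w'}$. The lemma follows by induction on the length of $w$.
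\end{proof}

From now on, we take
$$w=\big[\,[x,[x,y]],\,[x,y]\,\big]$$
and drop the subscripts from $A_w$ and $M_w$. The middle component of $\widehat\beta_w$ is unknotted. The $\pm1$-surgery on it which imposes the relation $Z=M$ therefore yields $S^3$. Let $L$ be the link formed by the two other components after this surgery. Since $f_w$ preserves $XZY$, the representations of the group of $L$, in any group, are the solutions of
\begin{equation}\label{eq:Relations}
Z=M(X,Z,Y),\qquad AXA^{-1}=X.
\end{equation}
Here $X$ and $Y$ are the images of meridians of the two components.

\begin{lemma}\label{lem:ExampleSignature}
We have $\Delta_L\equiv0$. For all small $\delta>0$, the signature $\sigma_L$ vanishes near the four points $(e^{\pm2i\delta},e^{\pm2i\delta})$.
\end{lemma}
\begin{proof}
The upper triangular subgroup of $\operatorname{SL}_2(\C)$ is metabelian, so any two of its elements $X,Y$ satisfy $w(X,Y)=1$. Then $(X,1,Y)$ solves~\eqref{eq:Relations}. The group of $L$ thus has non-abelian reducible representations with arbitrary meridional eigenvalues. By~\cite[Theorem 2.4]{BC}, such a representation with eigenvalues $\lambda_1,\lambda_2\neq\pm1$ exists only if $\Delta_L(\lambda_1^2,\lambda_2^2)=0$. Hence $\Delta_L\equiv0$. In particular, $\eta_L\geq1$ everywhere, and the linking number vanishes by the Torres formula.

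By~\cite[Propositions 2.5 and 2.8]{CF}, the values of $\sigma_L$ and $\eta_L$ at $(\omega,\omega^{\pm1})$ are then the Levine-Tristram signature and nullity at $\omega$ of $L$, with a suitable orientation. Let $S$ be a Seifert matrix for a connected Seifert surface of genus $g$. It has size $2g+1$. For $\omega=e^{2i\delta}$, the matrix $\frac1{2\delta}((1-\omega)S+(1-\overline\omega)S^T)$ tends to $i(S^T-S)$ as $\delta\to0$, and this limit has $g$ positive and $g$ negative eigenvalues. For small $\delta$, we deduce that $\eta_L=1$ and $\sigma_L=0$ at the four points. As $\eta_L\geq1$ everywhere, the nullity is constant near these points, and so is the signature.
\end{proof}

\subsection{Counting the representations}\label{sub:Count}
Together with Lemma~\ref{lem:ExampleSignature}, the next result proves Theorem~\ref{thm:Domain}(2).

\begin{proposition}
For all small $\delta>0$, the point $(\delta,\delta)$ lies in $D_L$ and $h_L(\delta,\delta)=\pm1$.
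\end{proposition}
\begin{proof}
We solve~\eqref{eq:Relations} in $G$ for $\alpha=(p\delta,\delta)$, where $p\in[\frac12,2]$. Up to conjugation,
$$Y=e^{\delta i},\qquad X=e^{p\delta\bn},\qquad\bn=i\cos\phi+\bj\sin\phi,\qquad\phi\in[0,\pi].$$
Below, $O(\delta)$ stands for $\delta$ times a real analytic function of $(\delta,p,\phi)$, defined near $\{0\}\times[\frac12,2]\times[0,\pi]$.

The Lie bracket of $\g$ is twice the cross product. The term of lowest order in $\delta$ of $\log w(X,Y)$ is the iterated bracket corresponding to $w$, which equals $-16p^3\delta^5\sin^2\!\phi\;\bn$. Moreover, $w(X,Y)$ is a commutator of two elements which are trivial when $\sin\phi=0$, so its logarithm is divisible by $\sin^2\phi$. Thus
\begin{equation}\label{eq:LogW}
\log w=\delta^5\sin^2\!\phi\;\big(-16p^3\bn+O(\delta)\big).
\end{equation}

A link group is generated by meridians. In any solution of~\eqref{eq:Relations}, the element $Z$ is therefore uniformly close to $1$ when $\delta$ is small, and we can write $Z=e^\zeta$ with $\zeta$ small. The difference $\log M-\log w$ vanishes when $\zeta=0$. It also vanishes when $\delta=0$, because $Z$ has exponent sum zero in $M$. It is thus of the form $\delta E\zeta$, where $E$ is a matrix depending analytically on $(\delta,p,\phi,\zeta)$. By the implicit function theorem, the first equation of~\eqref{eq:Relations} has a unique small solution, and
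\begin{equation}\label{eq:Zeta}
\zeta=(1-\delta E)^{-1}\log w=\delta^5\sin^2\!\phi\;\big(-16p^3\bn+O(\delta)\big).
\end{equation}
If $\phi\in\{0,\pi\}$, then $\zeta=0$ and the representation is abelian. Otherwise $X$ and $Y$ do not commute.

We turn to the second equation. Since $A$ is close to $1$, it is equivalent to $\log A\in\R\bn$. The vector $u=(\partial_\phi X)X^{-1}=\delta(p\,\partial_\phi\bn+O(\delta))$ is orthogonal to $\bn$. Every solution is therefore a zero of
$$\psi=\langle\log A,u\rangle.$$
By Lemma~\ref{lem:Duality} and~\eqref{eq:Zeta}, we have $\psi=\langle\zeta,w^{-1}\partial_\phi w\rangle+\delta^{10}\sin^4\!\phi\;O(\delta)$. Differentiating~\eqref{eq:LogW} gives
$$w^{-1}\partial_\phi w=\delta^5\sin\phi\;\big(-32p^3\cos\phi\;\bn-16p^3\sin\phi\;\partial_\phi\bn+O(\delta)\big).$$
As $\bn$ is a unit vector, we obtain
$$\psi=\delta^{10}\sin^3\!\phi\;\big(512p^6\cos\phi+O(\delta)\big).$$
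For small $\delta$, the function $\psi$ has exactly one zero $\phi_0$ in $(0,\pi)$. This zero is simple, and it tends to $\pi/2$ as $\delta\to0$, uniformly in $p$. In particular, irreducible representations with traces close to $(2\cos\delta,2\cos\delta)$ stay away from the abelian ones. Hence $(\delta,\delta)\in D_L$.

Next, we check that $\phi_0$ does give a representation. Since $Z=M$, we have $f_w(X,Z,Y)=(X',Z,Y')$ with $X'ZY'=XZY$. Set $Q=XZYZ^{-1}$. Then $X'^{-1}Q=ZY'Z^{-1}$ and $X^{-1}Q=ZYZ^{-1}$ have the same real part. As $X'=AXA^{-1}$, this means that $v=\log A$ satisfies
\begin{equation}\label{eq:Constraint}
\big\langle\Ad_{e^v}\bn-\bn,\ \delta^{-1}\Im Q\big\rangle=0.
\end{equation}
At $\phi=\phi_0$, the vector $v$ also lies in the plane $u^\perp$, and it tends to $0$ with $\delta$. As $\delta\to0$, this plane tends to $\R\bj\oplus\R\bk$, where $\bk=i\bj$. At the same time, $\bn\to\bj$ and $\delta^{-1}\Im Q\to p\bj+i$. In the limit, the derivative of the left hand side of~\eqref{eq:Constraint} at $v=0$ in the direction $\bk$ is $-2$. By the implicit function theorem, for small $\delta$, the solutions of~\eqref{eq:Constraint} in a fixed neighborhood of $0$ in $u^\perp$ form a graph over $\R\bn$. All multiples of $\bn$ are solutions, so this graph is the line itself. Therefore $\log A\in\R\bn$, as required.

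We have shown that there is exactly one conjugacy class of irreducible representations at $\alpha=(\delta,\delta)$. For any braid whose closure is $L$, a common tangent vector to the diagonal and the graph at this class is a first order deformation of the representation which preserves the meridional traces. Up to conjugation, such a deformation is determined by $\dot\phi$, and it satisfies $\partial_\phi\psi(\phi_0)\,\dot\phi=0$. It is thus trivial. The intersection consists of a single transverse point, and $h_L(\delta,\delta)=\pm1$.
\end{proof}

\end{document}
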